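\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\E{{\rm E}}
\def\Pr{{\rm Pr}}
\def\d{{\rm d}}
\def\Dir{{\rm Dir}}
\def\id{{\rm id}}
\def\Ft{F_{\rm tr}}
\def\Qt{Q_{\rm tr}}
\def\BB{\mathbb{B}}
\def\rootn{\sqrt{n}}

\title{Bernstein--von Mises theorems for Dirichlet quantile processes\\ on the full unit interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a Dirichlet process prior, the posterior quantile process is known to be asymptotically Gaussian on compact subintervals of $(0,1)$ when the true density is positive and continuous. We give necessary and sufficient conditions for such a result on the whole interval. They cover the uniform norm, every $L^p$ norm, and weighted versions of these, both in probability and almost surely, with no standing assumption on the true distribution or the prior guess. Without weights, the theorem holds almost surely exactly when the Gaussian limit lives in the space, the prior guess has a logarithmic moment, and, if $p\ge2$, the prior guess has no mass outside the true support. For finite $p\ge2$ we also find the trace that such mass leaves in the limit. A side product is a necessary and sufficient condition for convergence of the sample quantile process in the same norms.

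\medskip\noindent{\bf Keywords:} Bayesian bootstrap; Bernstein--von Mises theorem; Dirichlet process; Quantile process; Wasserstein distance; Weighted norms.
\end{abstract}

\section{Introduction and summary}

Let $X_1,X_2,\ldots$ be independent observations from a distribution $\Ft$ with quantile function $\Qt$, and suppose that they are analysed with the prior $F\sim\Dir(aF_0)$. Hjort and Petrone (2007, Section 7.2) proved a Bernstein--von Mises theorem for $Q=F^{-1}$. If $\Ft$ has a positive continuous density, then for almost all data sequences the centred posterior quantile process, scaled by $\rootn$, converges on each $[\eps,1-\eps]$ to $qW^0$. Here $q=\Qt'$ and $W^0$ is a Brownian bridge.

Lorenz curves, Wasserstein distances and bands for an entire quantile function involve all of $(0,1)$. This paper determines when the theorem holds there. The answer consists of three conditions. The first says only that the Gaussian limit exists. The second governs the prior mass beyond the range of the data, which need not be washed out. The third concerns the extreme observations, and is what separates almost sure convergence from convergence in probability. For unweighted norms the third follows from the first.

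Section~2 gives a representation of the posterior and introduces the norms and the conditions. Section~3 states the main theorem, makes it explicit for power weights, and relates it to earlier work. Sufficiency is proved in Section~4 and necessity in Section~5. Section~6 has some concluding remarks, and routine calculations are placed in an Appendix.

\section{The posterior quantile process and its norms}

Throughout, $a\ge0$ is fixed, with $a=0$ meaning the Bayesian bootstrap, and $F_0$ and $\Ft$ are arbitrary distributions on the line. We take $X_i=\Qt(U_i)$ with independent uniform $U_i$, and write $X_{i:n}$ and $U_{i:n}$ for the order statistics. Let $F_n$ be the empirical distribution function, $Q_n=F_n^{-1}$, and $T_n(y)=U_{\lceil ny\rceil:n}$, so that $Q_n=\Qt\circ T_n$. Both $Q_n$ and $T_n$ are continued as constants to the left and right of $(0,1)$. Positive constants $c,C$ may change from line to line, but do not depend on $n$ or on running indices.

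\subsection{A gamma representation}

Let $S_i=\xi_1+\cdots+\xi_i$ be sums of independent unit exponentials, with $S_0=0$. Let $\gamma$ be an independent gamma random measure: the locations and sizes $(x,s)$ of its atoms form a Poisson process with intensity $a\,\d F_0(x)\,e^{-s}s^{-1}\d s$. Write $\gamma(x)=\gamma(-\infty,x]$ and $\Gamma=\gamma(\mathbb R)$. The posterior $\Dir(aF_0+nF_n)$ is the law of
\begin{equation}\label{eq:rep}
F=\Bigl(\gamma+\sum_{i=1}^n\xi_i\delta_{X_{i:n}}\Bigr)\Big/(S_n+\Gamma);
\end{equation}
see Ferguson (1973). Let $\bar Q$ be $Q$ truncated to the data range $[X_{1:n},X_{n:n}]$. With $\nu(s)=\min\{i\ge0\colon S_i\ge s\}$, put
\[
\sigma_n^+(y)=\nu(y(S_n+\Gamma))/n,\qquad \sigma_n^-(y)=\nu(y(S_n+\Gamma)-\Gamma)/n .
\]
The function $(S_n+\Gamma)F(x)$ is at least $S_i$ for $x\ge X_{i:n}$ and at most $S_{i-1}+\Gamma$ for $x<X_{i:n}$. Hence
\begin{equation}\label{eq:sandwich}
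Q_n\circ\sigma_n^-\le\bar Q\le Q_n\circ\sigma_n^+ .
\end{equation}
The maps $\sigma_n^\pm$ do not involve the data. For $a=0$, the idea of viewing $Q$ as $Q_n$ at a random level is suggested in the concluding remarks of Hjort and Petrone (2007). The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:sigma}
Let $\sigma_n$ be $\sigma_n^+$, $\sigma_n^-$ or $T_n$. For $0<t\le\frac12$ and $0\le x\le\sqrt{nt}$,
\begin{equation}\label{eq:subg}
\Pr\Bigl\{\sup_{\min(y,1-y)\le t}|\sigma_n(y)-y|>x\sqrt{t/n}\Bigr\}\le Ce^{-cx^2}.
\end{equation}
There are versions for which $\rootn(\sigma_n-\id)\to W^0$ uniformly, almost surely. For $\sigma_n^+$ and $\sigma_n^-$ one may use a single $\gamma$ for all $n$ and a common $W^0$ independent of it.
\end{lemma}

\subsection{Weights and modes of convergence}

Fix $1\le p\le\infty$ and a positive continuous $w$ on $(0,1)$, and set
\[
\|g\|=\|wg\|_{L^p(0,1)},\qquad \omega(t)=t^{1/p}w(t),\qquad \rho(t)=t^{-1/2}\omega(t).
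\]
Conditions and arguments will be written out for the lower end of the interval. \emph{Each condition is understood to be imposed at the upper end too}, through the reflection $x\mapsto-x$, $y\mapsto1-y$.

We call $w$ \emph{admissible} if, for some $0<A\le1\le B$,
\begin{equation}\label{eq:W}
c(s/t)^B\le\omega(s)/\omega(t)\le C(s/t)^A\quad\text{for }0<s\le t\le\tfrac12 .
\end{equation}
For $p=\infty$ we also admit weights bounded away from zero and infinity on $(0,\frac12]$, and call this the case $A=0$. Thus $w=1$ is admissible for every $p$, and so is any weight that varies regularly at the ends with index above $-1/p$. For admissible weights $\|1_{(0,t]}\|\asymp\omega(t)$ when $t\le\frac12$, and $w,\omega,\rho$ change by bounded factors when $t$ is halved.

Let $\BB$ be the space of functions with $\|g\|<\infty$ if $p<\infty$, and of those for which $wg$ extends continuously to $[0,1]$ if $p=\infty$. We write $Z_n\Rightarrow Z$ if $Z$ is a random element of $\BB$ and there are versions with $\|Z_n-Z\|\to0$ in probability. This is weak convergence in the norm, phrased so as to allow $Z_n$ to have jumps. A posterior convergence holds \emph{almost surely} if it holds for almost every data sequence. It holds \emph{in probability} if every subsequence has a further subsequence along which it holds almost surely.

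\subsection{Three conditions}

For $k\ge1$ let $t_k=2^{-k}$ and $I_k=(t_{k+1},t_k]$. The first condition concerns the Gaussian limit.

\begin{itemize}
\item[(G)] $\Qt$ is locally absolutely continuous on $(0,1)$, with derivative $q$. If $p<\infty$, the numbers $b_k=t_k^{1/2}\|q1_{I_k}\|$ satisfy $\sum_kb_k^p<\infty$. If $p=\infty$, then $q$ is continuous and $\sum_k\exp(-\eps/b_k^2)<\infty$ for every $\eps>0$.
\end{itemize}
For finite $p$, summability at both ends means that $\int_0^1\{y(1-y)\}^{p/2}(wq)^p\,\d y<\infty$. Under (G) we have $b_k\to0$, and H\"older's inequality gives
\begin{equation}\label{eq:incr}
\Qt(t_k)-\Qt(t_{k+1})\le Cb_k/\rho(t_k).
\end{equation}
The second condition concerns the prior.
\begin{itemize}
\item[(P)] Either $a=0$, or $\int\log[1+\rho(1/n)\{\Qt(1/n)-x\}_+]\,\d F_0(x)\to0$ as $n\to\infty$.
\end{itemize}
The third concerns the extremes. For $\delta>0$ put
\[
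\pi_k(\delta)=t_k^{-1}\Ft\bigl(\Qt(t_k)-\delta/\rho(t_k)\bigr)\in[0,1].
\]
\begin{itemize}
\item[(E)] For every $\eps>0$ one has $\sum_k\pi_k(\eps)<\infty$ if $p<\infty$, and $\sum_k\sum_{i\ge1}\{\pi_k(\eps/\sqrt i)/20\}^i<\infty$ if $p=\infty$.
\end{itemize}
The number 20 is only a convenient choice.

\section{Large-sample behaviour on the full interval}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $1\le p\le\infty$ and let $w$ be admissible.
\begin{itemize}
\item[(i)] $\rootn(Q_n-\Qt)\Rightarrow Z$ for some $Z$ if and only if {\rm(G)} holds.
\item[(ii)] There are measurable functions $c_n$ on $(0,1)$, depending on the data, such that $\rootn(Q-c_n)\,|\,{\rm data}\Rightarrow Z$ in probability for some $Z$, if and only if {\rm(G)} and {\rm(P)} hold.
\item[(iii)] Such a convergence holds almost surely if and only if {\rm(G)}, {\rm(P)} and {\rm(E)} hold.
\end{itemize}
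When the conditions hold one may take $c_n=Q_n$, and the limit in all three parts is then $qW^0$. Condition {\rm(G)} is equivalent to $\Qt$ being locally absolutely continuous with $qW^0\in\BB$ almost surely.
\end{theorem}

Thus a failure of the conditions cannot be repaired by another centring or another limit law.

Besides Hjort and Petrone (2007), the closest Bayesian work is Conti (2004). As described by Hjort and Petrone, it uses strong approximations and gives information nearer the boundaries. For the process $F$ itself, and its linear functionals, see Lo (1987), James (2008) and Ray and van der Vaart (2021). We know of no earlier necessary and sufficient conditions for the posterior quantile process.

Part (i) with $p=1$ and $w=1$ is the theorem of Beare and Kaji (2026), who also prove that Efron's bootstrap is then valid in probability. For $p=2$, sufficient conditions involving more regularity are in Mason (1984) and del Barrio, Gin\'e and Utzet (2005). For uniform data, the tests in (G) are familiar from Cs\"org\H o, Horv\'ath and Shao (1993) when $p<\infty$, and from the Chibisov--O'Reilly theorem when $p=\infty$; see O'Reilly (1974) and Cs\"org\H o, Cs\"org\H o, Horv\'ath and Mason (1986). With $w=1$ the integral in (G) is the functional $J_p$ by which Bobkov and Ledoux (2019) characterise the standard rate for empirical Wasserstein distances. The gap between (ii) and (iii) has an analogue in the bootstrap theorems of Gin\'e and Zinn (1990).

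\subsection{Power weights and unweighted norms}

Under (G) the support of $\Ft$ is a closed interval $\mathcal S$, possibly unbounded. We shall meet the condition
\begin{equation}\label{eq:log}
\int\log(1+|x|)\,\d F_0(x)<\infty,
\end{equation}
which is Feigin and Tweedie's (1989) criterion for a Dirichlet process to have a finite mean. The three propositions below are proved in the Appendix.

\begin{proposition}\label{prop:power}
Let $w(y)=\{y(1-y)\}^\alpha$, with $\alpha>-1/p$ or $\alpha=0$. Put $\beta=\alpha+1/p-\frac12$, and assume {\rm(G)}.
\begin{itemize}
\item[(i)] Let $a>0$. If $\beta>0$, then {\rm(P)} is equivalent to \eqref{eq:log}. If $\beta\le0$, it is equivalent to \eqref{eq:log} together with $F_0(\mathcal S)=1$.
\item[(ii)] If $\beta>0$, then {\rm(E)} is equivalent to $\E|X_1|^{1/\beta}<\infty$.
\item[(iii)] Condition {\rm(E)} holds automatically if $\alpha<\frac12$, and also if $\alpha=\frac12$ and $p<\infty$. For every other pair $(\alpha,p)$, some $\Ft$ satisfies {\rm(G)} but not {\rm(E)}.
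\end{itemize}
\end{proposition}

The unweighted case is the direct counterpart of Hjort and Petrone's theorem. Their centring is $\widetilde F_n^{-1}$, where $\widetilde F_n=(aF_0+nF_n)/(a+n)$.

\begin{proposition}\label{prop:plain}
Let $w=1$, $1\le p\le\infty$ and $a>0$. The following are equivalent:
\begin{itemize}
\item[(i)] for some centring $c_n$, the posterior process $\rootn(Q-c_n)$ has a limit, in probability;
\item[(ii)] $\Qt$ is locally absolutely continuous and $\rootn(Q-Q_n)\,|\,{\rm data}\Rightarrow qW^0$ almost surely;
\item[(iii)] {\rm(G)} and \eqref{eq:log} hold, and $F_0(\mathcal S)=1$ in case $p\ge2$.
\end{itemize}
In that case $\rootn\|\widetilde F_n^{-1}-Q_n\|\to0$ almost surely, provided $p>2$ or $\int|x|^p\,\d F_0<\infty$. For $a=0$, statements (i) and (ii) are equivalent to {\rm(G)} alone.
\end{proposition}

For uniform data and a normal prior guess, for instance, the theorem holds in $L^p$ precisely when $p<2$. The next result shows what happens from $p=2$ onwards. It is stated for the Wasserstein distance $\mathcal W_p(F,F_n)=\|Q-Q_n\|_{L^p}$.

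\begin{proposition}\label{prop:trace}
Let $w=1$ and $2\le p<\infty$, and assume {\rm(G)} and \eqref{eq:log}. Put $\Lambda=\int{\rm dist}(x,\mathcal S)^p\,\d\gamma(x)$, with $\gamma$ independent of $W^0$. Then, almost surely,
\[
n\,\mathcal W_p(F,F_n)^p\,|\,{\rm data}\ \to_d\
\begin{cases}\Lambda+\int_0^1(qW^0)^2\,\d y&\text{if }p=2,\\ \Lambda&\text{if }p>2.\end{cases}
\]
\end{proposition}

So if $p>2$, $a>0$ and $F_0(\mathcal S)<1$, the posterior spread is of order $n^{-1/p}$, and it depends on the true distribution only through its support.

\begin{remark}
Weights give uniform results for unbounded distributions. Take $p=\infty$ and the density weight $w=1/q$ of Cs\"org\H o and R\'ev\'esz (1978). Suppose that it is positive, continuous and regularly varying with index $\alpha\ge1$ at the ends, as for the normal, logistic and Student distributions. Then $b_k=t_k^{1/2}$, so (G) holds. With $\beta=\alpha-\frac34$ we have $\rho(t)\le Ct^\beta$ and $\E|X_1|^{1/\beta}<\infty$. These are the only facts used for sufficiency in the case $\beta>0$ of Proposition~\ref{prop:power}. Hence, for $a>0$, the posterior process $\rootn(Q-Q_n)/q$ tends to $W^0$ uniformly on $(0,1)$, almost surely, if and only if \eqref{eq:log} holds.
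\end{remark}

\section{Sufficiency of the conditions}

We assume (G) throughout this section. We first control the data in the tails, then treat $\bar Q$, and finally $Q-\bar Q$. The following observation lets us handle all $p$ together.

\begin{lemma}\label{lem:sum}
Let $Y_{k,r}\ge0$, for $k\ge1$ and $r$ in a countable set, satisfy $\Pr\{Y_{k,r}>x\}\le\kappa_re^{-cx^2}$ for all $x\ge0$, where $\sum_r\kappa_r<\infty$. Then the array $(b_kY_{k,r})$ is almost surely in $\ell^p$, and in $c_0$ if $p=\infty$. The $\ell^p$ norm of its part with $k\ge K$ tends to zero in probability as $K\to\infty$, uniformly over arrays with given $c$ and $\kappa_r$.
\end{lemma}

\begin{proof}
For $p<\infty$, sum the bounds $\E(b_kY_{k,r})^p\le C\kappa_rb_k^p$. For $p=\infty$, sum the bounds $\Pr\{b_kY_{k,r}>\eps\}\le\kappa_r\exp(-c\eps^2/b_k^2)$.
\end{proof}

Since $\|qW^01_{I_k}\|\le b_k\sup_{y\le t_k}|W^0(y)|/t_k^{1/2}$, a first consequence is that, almost surely,
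\begin{equation}\label{eq:limtail}
qW^0\in\BB\quad\text{and}\quad\|qW^01_{(0,t]}\|\to0\text{ as }t\to0 .
\end{equation}

\subsection{The data in the tails}

Fix $D=9$. For $k>D$ let $J_k=[t_{k+D},t_{k-D}]$ and $b_k^*=\max_{|u|\le D}b_{k+u}$. Lemma~\ref{lem:sum} applies to $b_k^*$ as well. We group the sample sizes in blocks $m\le n<2m$, where $m=2^l$. For $D<k\le l$ write
\[
j=l-k,\qquad i_j=\lceil2^{j-2}\rceil,\qquad h=(t_k/m)^{1/2}.
\]
As $X_{i:n}$ is nonincreasing in $n$, every $n$ in the block satisfies
\begin{equation}\label{eq:nest}
X_{i_j:2m}\le Q_n(t_k/4)\le Q_n(2t_k)\le X_{2^{j+2}:m}.
\end{equation}
The amounts by which these bounds leave $\Qt(J_k)$ are measured by
\[
e^+_{l,k}=2^{j/2}\rho(t_k)\{X_{2^{j+2}:m}-\Qt(t_{k-D})\}_+,\qquad
e^-_{l,k}=2^{j/2}\rho(t_k)\{\Qt(t_{k+D})-X_{i_j:2m}\}_+ .
\]
Call an open interval $J\subset J_k$ \emph{sparse} if $|J|>h$ and $J$ contains fewer than $m|J|/4$ of $U_1,\ldots,U_m$. Let $Y_{l,k}$ be the supremum of $|J|/h$ over sparse intervals, or zero if there are none. Finally, let $\eta_l$ be the $\ell^p$ norm of the row
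\[
\bigl(b_k^*Y_{l,k}+e^+_{l,k}+e^-_{l,k}\bigr)_{D<k\le l}.
\]

\begin{lemma}\label{lem:data}
We have $\eta_l\to0$ in probability. Under {\rm(E)} the convergence is almost sure.
\end{lemma}

\begin{proof}
For the first two terms we show that the whole array, over all $l$ and $k$, is in $\ell^p$ or $c_0$. Its row norms then tend to zero almost surely.

\emph{Sparse intervals.} Let $x\ge1$. A sparse interval longer than $xh$ contains an interval of at least half its length with endpoints on a grid of mesh $h/4$. The latter has expected count at least $xmh/2=x2^{j/2}/2$, and receives less than half its expected count. There are at most $C2^j$ grid intervals in $J_k$, so Chernoff's bound gives
\[
\Pr\{Y_{l,k}>x\}\le C2^j\exp(-x2^{j/2}/16).
\]
The variable $Y_{l,k}$ is either zero or in $(1,2^{D+j/2}]$. Therefore $\Pr\{Y_{l,k}>x\}\le C2^j\exp(-c2^{j/2}-cx^2)$ for all $x\ge0$, and Lemma~\ref{lem:sum} applies with $r=j$.

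\emph{The terms $e^+$.} Let $V_{l,k}=U_{2^{j+2}:m}$. Since $2^{j+2}\le m/256$, almost surely all the $V_{l,k}$ are below $\frac12$ for large $l$. If then $e^+_{l,k}>0$, we have $V_{l,k}\in I_{k-s}$ for some $D<s<k$. This requires a binomial variable with mean $2^{j+s-1}$ to be less than $2^{j+2}$, which has probability at most $\exp(-c2^{j+s})$. On this event, \eqref{eq:incr} and $\rho(t_k)/\rho(t_{k-u})\le C2^{u/2}$ yield
\[
e^+_{l,k}\le C2^{(j+s)/2}\max_{0\le u\le s}b_{k-u}.
\]
The variable $2^{(j+s)/2}1\{V_{l,k}\in I_{k-s}\}$ exceeds $x$ with probability at most $\exp\{-c(2^{j+s}+x^2)/2\}$. Apply Lemma~\ref{lem:sum} to these variables, with first index $k-u$ and $r=(j,s,u)$, $0\le u\le s$. Each nonzero $e^+_{l,k}$ with $l$ large is bounded by $C$ times an entry of the resulting array, and different pairs $(l,k)$ use different entries.

\emph{The terms $e^-$.} With $i=i_j$ we have $m/i\le4/t_k$, so
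\[
\Pr\{X_{i:2m}\le x\}\le\binom{2m}{i}\Ft(x)^i\le\{8e\Ft(x)/t_k\}^i .
\]
Since $8e2^{-D}<1/20$ and $2^{j/2}\le2\sqrt{i_j}$, it follows that
\begin{equation}\label{eq:eminus}
\Pr\{e^-_{l,k}\ge x\}\le\{\pi_{k+D}(cx/\sqrt{i_j})/20\}^{i_j}\quad\text{for }x>0 .
\end{equation}
To bound $\pi_k$, suppose that $2^{-s-1}<\pi_k(\delta)\le2^{-s}$ with $s\ge0$. Then $\Qt(t_{k+s+1})\le\Qt(t_k)-\delta/\rho(t_k)$, and \eqref{eq:incr} gives
\begin{equation}\label{eq:delta}
\delta\le C\sum_{r=0}^sb_{k+r}\,\rho(t_k)/\rho(t_{k+r}).
\end{equation}
The ratio is at most $C2^{r(B-1/2)}$. Hence
\begin{equation}\label{eq:poly}
\pi_k(\delta)^B\le C\tilde b_k/\delta,\quad\text{where }\tilde b_k=\sum_{r\ge0}2^{-r/2}b_{k+r}\to0 .
\end{equation}
Thus $e^-_{l,l-j}\to0$ in probability for each fixed $j$. Also $\Pr\{e^-_{l,l-j}>0\}\le20^{-i_j}$, which is summable in $j$. So the row norms tend to zero in probability.

Now assume (E). If $p=\infty$, then \eqref{eq:eminus} is summable over $(l,k)$ for each $x$, since each value of $i_j$ arises at most three times. The Borel--Cantelli lemma completes that case. If $p<\infty$, the same lemma gives $e^-_{l,l-j}\to0$ almost surely for each fixed $j$. For all but finitely many $j$ we have $i_j\ge2pB$, and then \eqref{eq:eminus} and \eqref{eq:poly} imply
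\[
\Pr\{e^-_{l,k}\ge x\}\le20^{-i_j}\min(1,C\sqrt{i_j}\,\tilde b_{k+D}/x)^{2p},\qquad
\E(e^-_{l,k})^p\le C20^{-i_j}i_j^{p/2}\tilde b_{k+D}^p .
\]
The last bound is summable over $(j,k)$, because $(\tilde b_k)\in\ell^p$.
\end{proof}

Away from the ends we need only that, almost surely and for every $M$,
\begin{equation}\label{eq:spacing}
\sup_{[0,1]}|T_n-\id|\to0,\qquad
\rootn\sup_{\substack{u,v\in[0,1]\\|v-u|\le M/\rootn}}|T_n(v)-T_n(u)-(v-u)|\to0 .
\end{equation}
For the second statement, note that $U_{i+r:n}-U_{i:n}$ has the law of $S_r/S_{n+1}$. When $r\le M\rootn+1$, this differs from $r/n$ by more than $\eps/\rootn$ with probability at most $Ce^{-c\rootn}$, with constants depending on $M$ and $\eps$. This is summable over $i$, $r$ and $n$.

Call a data sequence \emph{regular} along a subsequence of sample sizes if \eqref{eq:spacing} holds and $\eta_l\to0$ along it, at both ends. For regular data and each fixed $j$,
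\begin{equation}\label{eq:extreme}
\rho(1/n)\sup_{y\le2t_{l-j}}|Q_n(y)-\Qt(1/n)|\to0 .
\end{equation}
Indeed, by \eqref{eq:nest} these $Q_n(y)$ lie within $O(\eta_l/\rho(1/n))$ of $[\Qt(t_{l+D}),\Qt(t_{l-j-D})]$. This interval contains $\Qt(1/n)$, and has length $o(1/\rho(1/n))$ by \eqref{eq:incr}.

\subsection{Sample quantiles at random levels}

The following inequality takes the place of smoothness assumptions on $q$. Let $T$ be nondecreasing, let $I,J$ be intervals, and let $d\ge2H\ge0$. Suppose that $[T(y-H),T(y+H)]$ is contained in $J$ and has length at most $d$, for each $y\in I$. Then
\begin{equation}\label{eq:average}
\Bigl\|\int_{T(\cdot-H)}^{T(\cdot+H)}|g(u)|\,\d u\Bigr\|_{L^p(I)}\le d\,\|g\|_{L^p(J)} .
\end{equation}
This is clear for $p=\infty$. For $p<\infty$ it follows from H\"older's inequality and Fubini's theorem, because the set of $y$ with $T(y-H)<u<T(y+H)$ has diameter at most $2H$.

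\begin{proposition}\label{prop:level}
Fix a regular data sequence. Let the random maps $\sigma_n$ satisfy \eqref{eq:subg}, and let $\rootn(\sigma_n-\id)\to V$ uniformly, almost surely, where $V$ is $W^0$ or $0$. Then $Z_n=\rootn(Q_n\circ\sigma_n-Q_n)$ satisfies $\|Z_n-qV\|\to0$ in probability.
\end{proposition}

\begin{proof}
\emph{The interior.} Let $I=[\eps,1-\eps]$ and $J=[\eps/2,1-\eps/2]$, and fix an outcome for which $\rootn(\sigma_n-\id)$ converges. Define
\[
L_ng(y)=\rootn\int_{T_n(y)}^{T_n(\sigma_n(y))}g(u)\,\d u,
\]
so that $Z_n=L_nq$. For continuous $g$, \eqref{eq:spacing} shows that $L_ng\to gV$ uniformly on $I$. This suffices if $p=\infty$. If $p<\infty$, take $M>\sup|V|$ and use \eqref{eq:average} with $H=M/\rootn$ and $d=3H$. It shows that the operators $L_n\colon L^p(J)\to L^p(I)$ eventually have norm at most $3M$. Continuous functions are dense in $L^p(J)$, so $L_nq\to qV$ in $L^p(I)$.

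\emph{The tail.} Fix $K>D$ and $j_0$. Put
\[
H_k=\sup_{y\le t_k}|\sigma_n(y)-y|,\qquad\lambda_k=(n/t_k)^{1/2}H_k\,1\{H_k\le t_k/4\}.
\]
By \eqref{eq:subg}, $\Pr\{\lambda_k>x\}\le Ce^{-cx^2}$ for all $x\ge0$. Also, the event that $H_k\le t_k/4$ for all $k\le l-j_0$ has probability at least $1-C\sum_{j\ge j_0}\exp(-c2^j)$. We work on this event.

Let $K\le k\le l-j_0$ and $y\in I_k$, so that $y\pm H_k\in[t_k/4,2t_k]$. Let $T$ be $T_n$ truncated to $J_k$. By \eqref{eq:nest},
\[
|Q_n(\sigma_n(y))-Q_n(y)|\le\int_{T(y-H_k)}^{T(y+H_k)}q(u)\,\d u+\frac{e^+_{l,k}+e^-_{l,k}}{2^{j/2}\rho(t_k)} .
\]
The open interval of integration contains at most $2nH_k$ of $U_1,\ldots,U_n$, and hence at most $4mH_k$ of $U_1,\ldots,U_m$. Whether or not it is sparse, its length is therefore at most
\[
d=(1+Y_{l,k})h+16H_k\le C(1+\lambda_k+Y_{l,k})(t_k/n)^{1/2}.
\]
Now use \eqref{eq:average}, together with $\rootn\|1_{I_k}\|\le C2^{j/2}\rho(t_k)$, to obtain
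\[
\|Z_n1_{I_k}\|\le C\{b_k^*(1+\lambda_k+Y_{l,k})+e^+_{l,k}+e^-_{l,k}\}.
\]
The norm of $Z_n$ on the union of these $I_k$ is thus at most
\[
C\bigl\|\bigl(b_k^*(1+\lambda_k)\bigr)_{k\ge K}\bigr\|_{\ell^p}+C\eta_l .
\]
By Lemma~\ref{lem:sum}, the first term tends to zero in probability as $K\to\infty$, uniformly in $n$.

On $(0,t_{l-j_0}]$ both $y$ and $\sigma_n(y)$ are at most $2t_{l-j_0}$, and $\rootn\|1_{(0,t_{l-j_0}]}\|=O(\rho(1/n))$. So the norm of $Z_n$ there tends to zero by \eqref{eq:extreme}. Let $n$ and then $K$ and $j_0$ tend to infinity, and use \eqref{eq:limtail}.
\end{proof}

Combining this with \eqref{eq:sandwich} and Lemma~\ref{lem:sigma}, we have for regular data and suitable versions that
\begin{equation}\label{eq:clipped}
\|\rootn(\bar Q-Q_n)-qW^0\|\to0\quad\text{in probability},
\end{equation}
whatever the prior.

\subsection{The mass outside the data range}

Let $a>0$ and let the data be regular. The lower part of $\bar Q-Q$ is
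\begin{equation}\label{eq:R}
R(y)=\{X_{1:n}-Q(y)\}_+=\int_{-\infty}^{X_{1:n}}1\{y\le\gamma(x)/(S_n+\Gamma)\}\,\d x .
\end{equation}
Put $g_n(x)=\rho(1/n)(X_{1:n}-x)_+$. By \eqref{eq:extreme}, the convergence in (P) along the subsequence at hand is equivalent to
\begin{equation}\label{eq:Pn}
\int\log(1+g_n)\,\d F_0\to0 .
\end{equation}
We show that (P) implies $\rootn\|R\|\to0$ in probability.

Suppose first that $A>0$. On the event that $\Gamma\le M$ and $S_n\ge n/2$, and for large $n$, Minkowski's inequality and \eqref{eq:W} give
\[
\rootn\|R\|\le C_M\,\rho(1/n)\int_{-\infty}^{X_{1:n}}\gamma(x)^A\,\d x\le C_M\sum_{(x,s)}s^Ag_n(x).
\]
The sum is over the atoms of $\gamma$, and the second step uses $A\le1$. For $g\ge0$ one has
\begin{equation}\label{eq:campbell}
\int_0^\infty\min(1,s^Ag)\,e^{-s}s^{-1}\,\d s\le C\log(1+g).
\end{equation}
Hence $\E\min\{1,\sum s^Ag_n(x)\}\le C\int\log(1+g_n)\,\d F_0\to0$, as required.

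If $A=0$, then $\rho(1/n)\asymp\rootn$. By \eqref{eq:incr}, the endpoint $x_-=\Qt(0+)$ is finite and $\rootn\{\Qt(1/n)-x_-\}\to0$. So (P) says exactly that $F_0$ has no mass below $x_-$. In that case $\rootn\|R\|\le C\rootn(X_{1:n}-x_-)\to0$, by \eqref{eq:extreme}.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Under (G) and (P), we have shown that $\rootn(Q-Q_n)\Rightarrow qW^0$ for regular data. By Lemma~\ref{lem:data}, every subsequence has a further one along which almost all data sequences are regular. Under (E) this is so along the full sequence. This gives (ii) and (iii).

For (i), write $Q_n-\Qt=\Qt\circ T_n-\Qt$. Repeat the proof of Proposition~\ref{prop:level} with $T_n$ in the role of $\sigma_n$ and the identity in the role of $T_n$. The terms $Y_{l,k}$ and $e^\pm_{l,k}$ disappear, and one may take $d=2H_k$. Only the last interval $(0,t_r]$, with $r=l-j_0$, needs a new argument. There $Q_n-\Qt(t_r)$ has norm $o_p(n^{-1/2})$, by \eqref{eq:incr}, \eqref{eq:extreme} and Lemma~\ref{lem:data}. Finally,
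\[
\|\{\Qt(t_r)-\Qt\}1_{(0,t_r]}\|\le C\sum_{k\ge r}\frac{b_k}{\rho(t_k)}\,\omega(t_k)=C\sum_{k\ge r}b_kt_k^{1/2}=o(n^{-1/2}).\qedhere
\]
\end{proof}

\section{Necessity of the conditions}

\subsection{The Gaussian condition}

We identify any possible limit through its integrals. Beare and Kaji (2026) use a related device in the frequentist $L^1$ case.

\begin{lemma}\label{lem:ident}
Let $Z$ be a random element of $\BB$ such that $\int\phi Z\,\d y$ has the law of $\int\phi W^0\,\d\Qt$, for each continuous $\phi$ with compact support in $(0,1)$. Then {\rm(G)} holds, and $Z$ has the law of $qW^0$.
\end{lemma}

\begin{proof}
Let $N\subset(0,1)$ be a compact Lebesgue null set, and let $\phi$ decrease to $1_N$. Then $\int_NW^0\,\d\Qt=0$ almost surely. Its variance is the integral over $N\times N$ of the strictly positive function $\min(u,v)-uv$, so $N$ has $\d\Qt$ measure zero. Thus $\Qt$ is locally absolutely continuous. By the Cram\'er--Wold device, $Z$ and $qW^0$ have the same law in $L^1_{\rm loc}(0,1)$, and so $qW^0\in\BB$ almost surely. It remains to deduce (G) from this.

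For $p<\infty$, Fernique's theorem says that the norm of a Gaussian element of a separable Banach space has all moments. So $\E\|qW^0\|^p<\infty$, which is the integral condition.

Let $p=\infty$. On any compact subinterval $W^0$ is positive with positive probability, so $q$ has a continuous version. The zeros of $W^0$ accumulate at $0$, so the limit of $wqW^0$ there is zero. Let $y_k$ maximise $wq$ on the closure of $I_k$, and put $\zeta_k=W^0(y_k)/\{y_k(1-y_k)\}^{1/2}$. Then $b_k\zeta_k\to0$ almost surely. Along even $k$, and along odd $k$, the $\zeta_k$ form a Gaussian Markov chain. Its conditional variances are at least $\frac12$, because $y_{k+2}\le y_k/2$. So the conditional probability of $b_k|\zeta_k|>\eps$, given the past, is at least $c\exp(-2\eps^2/b_k^2)$. By L\'evy's conditional Borel--Cantelli lemma, these numbers have a finite sum.
\end{proof}

Together with \eqref{eq:limtail}, this proof also gives the last sentence of Theorem~\ref{thm:main}.

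Let $\Phi(y)=\int_0^y\phi$. For any distribution functions $F,F'$, with quantile functions $Q,Q'$, Fubini's theorem gives
\begin{equation}\label{eq:test}
\int\phi\,(Q-Q')\,\d y=\int\{\Phi(F'(x))-\Phi(F(x))\}\,\d x .
\end{equation}
Primes in this section label a second distribution, not a derivative. Suppose that $F$ and $F'$ tend uniformly to $\Ft$, and that $r_n(F'-F)$ tends in law to $W^0\circ\Ft$ in the uniform norm. The right integrand then eventually vanishes off a fixed bounded interval. So $r_n$ times \eqref{eq:test} tends in law to
\[
\int\phi(\Ft(x))W^0(\Ft(x))\,\d x=\int\phi W^0\,\d\Qt .
\]
Taking $(F,F')=(F_n,\Ft)$ and $r_n=\rootn$, Donsker's theorem and Lemma~\ref{lem:ident} prove necessity in (i).

Next fix a data sequence with $F_n\to\Ft$ uniformly, and suppose that $\rootn(Q-c_n)\Rightarrow Z$ along a subsequence. Let $F,F'$ be independent posterior draws. By \eqref{eq:rep}, $F(x)=S_{nF_n(x)}/S_n+O_p(1/n)$ uniformly in $x$, so the argument above applies with $r_n=(n/2)^{1/2}$. Hence (G) holds, and $(Z-Z')/\sqrt2$ has the law of $qW^0$, where $Z'$ is an independent copy of $Z$.

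If $p=\infty$, it follows from \eqref{eq:limtail} that $(wZ)(0)$ is a constant $z_0$. Adding $z_0/(w\rootn)$ to $c_n$, we may take $z_0=0$. For every $p$ we then have
\begin{equation}\label{eq:negl}
\rootn\|(Q-c_n)1_{(0,\delta_n]}\|\to0\quad\text{in posterior probability, whenever }\delta_n\to0 .
\end{equation}
The same holds for $Q-Q'$.

\subsection{The prior condition}

Assume the convergence in (ii), with $a>0$. We now know that (G) holds. So every subsequence has a further one along which, for some data sequence, the data are regular and \eqref{eq:negl} holds. It suffices to verify (P) along that one.

If $A=0$ and (P) fails, then $F_0(x)>0$ for some $x<x_-$. The independent events $F(x)\ge2/n$ and $F'(X_{1:n}-)\le1/n$ have positive limiting probabilities. Together they force $Q'-Q\ge x_--x$ on $(1/n,2/n]$, contradicting \eqref{eq:negl}.

Let $A>0$. Construct $Q^\circ$ and $R^\circ$ as $Q$ and $R$, from the same $\xi_i$, but with $\gamma/2$ in place of $\gamma$. Since $\gamma/\Gamma$ is independent of $\Gamma$, the law of $\gamma/2$ is absolutely continuous with respect to that of $\gamma$, and the density does not depend on $n$. So \eqref{eq:negl} holds for $Q^\circ$ too. Both $R$ and $R^\circ$ vanish for $y>\Gamma/S_n$, and $|R-R^\circ|\le|Q-Q^\circ|$. Hence $\rootn\|R-R^\circ\|\to0$ in probability.

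Define $R$ for all $y>0$ by the integral in \eqref{eq:R}. Then $R^\circ(y)=R(y/\theta)$, with $\theta=(S_n+\Gamma)/(2S_n+\Gamma)$, and so
\[
R(y)=\sum_{r\ge0}(R-R^\circ)(y/\theta^r).
\]
With probability tending to one, $\theta\le\frac23$ and $R$ vanishes beyond $\frac12$. For any $g$ vanishing beyond $\frac12$, \eqref{eq:W} gives $\|g(\cdot/\theta^r)\|\le C\theta^{rA}\|g\|$. We conclude that $\rootn\|R\|\to0$ in probability.

When $S_n+\Gamma\le2n$, an atom $(x,s)$ of $\gamma$ with $s\le1$ makes $R\ge(X_{1:n}-x)_+$ on $(0,s/(2n)]$. Then $\rootn\|R\|\ge cs^Bg_n(x)$. So for each $\eps>0$, the Poisson number of atoms with $s\le1$ and $s^Bg_n(x)>\eps$ is zero with probability tending to one. Its mean is at least
\[
\frac{a}{eB}\int\log_+(g_n/\eps)\,\d F_0,
\]
which must therefore tend to zero. Since $\log(1+g)\le\eps+\log_+(g/\eps)$, we obtain \eqref{eq:Pn}. This completes the proof of (ii).

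\subsection{The condition on the extremes}

Assume the almost sure convergence in (iii). Then \eqref{eq:negl} holds along the full sequence, for almost all data. Fix such data, and let $i\ge1$ depend on $n$ with $i/n\to0$. For two independent posterior draws, consider the events
\[
S_i/(S_n+\Gamma)\ge(i+1)/n\quad\text{and}\quad(S_i'+\Gamma')/(S_n'+\Gamma')\le i/n .
\]
As $i(S_n+\Gamma)/n=i+o_p(\sqrt i)$, their probabilities stay away from zero. For bounded $i$ this is because gamma densities are positive, and for $i\to\infty$ it follows from the central limit theorem. On both events together, $Q\le X_{i:n}$ and $Q'\ge X_{i+1:n}$ throughout $(i/n,(i+1)/n]$. So \eqref{eq:negl} implies
\begin{equation}\label{eq:gap}
n^{1/2-1/p}\,w(i/n)\,(X_{i+1:n}-X_{i:n})\to0\quad\text{whenever }i/n\to0 .
\end{equation}

Fix $\eps>0$. In what follows $i=1$ if $p<\infty$, while $i$ ranges over all positive integers if $p=\infty$. Put $n_k=i2^{k+1}$. Let $\Omega_{k,i}$ be the event that exactly $i$ of $U_1,\ldots,U_{n_k}$ are at most $t_k$, and that these all have indices above $n_k/2$ and values at most $t_k\pi_k(\eps/\sqrt i)$. Using $1-t\ge4^{-t}$ for $0\le t\le\frac12$, we find
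\[
\Pr(\Omega_{k,i})=\binom{i2^k}{i}\{t_k\pi_k(\eps/\sqrt i)\}^i(1-t_k)^{n_k-i}\ge\{\pi_k(\eps/\sqrt i)/16\}^i .
\]
On this event, with $n=n_k$, the spacing $X_{i+1:n}-X_{i:n}$ is at least $\eps/\{\sqrt i\rho(t_k)\}$. The expression in \eqref{eq:gap} is then at least $c\eps i^{-1/p}=c\eps$, while $i/n=t_{k+1}$. Hence $\bigcup_i\Omega_{k,i}$ almost surely occurs for only finitely many $k$. Choose $K$ such that
\[
\Pr\Bigl(\bigcup_{k\ge K}\bigcup_i\Omega_{k,i}\Bigr)<\tfrac15 .
\]

We finish with the second moment argument of Chung and Erd\H os (1952). Fix $i$, and let $k'\ge k+i$. All that $\Omega_{k',i}$ asks of the first $n_k$ uniforms is that they exceed $t_{k'}$. Since $n_kt_{k'}\le2i2^{-i}\le1$,
\[
\Pr(\Omega_{k,i}\cap\Omega_{k',i})\le\Pr(\Omega_{k,i})\Pr(\Omega_{k',i})(1-t_{k'})^{-n_k}\le4\,\Pr(\Omega_{k,i})\Pr(\Omega_{k',i}).
\]
Let $N$ count the $\Omega_{k,i}$ that occur for $K\le k\le K'$, and put $\mu=\E N$. Then $\E N^2\le2i\mu+4\mu^2$. If $\mu\ge2i$, we would have $\Pr\{N>0\}\ge\mu^2/\E N^2\ge\frac15$, which is excluded. So
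\[
\sum_{k\ge K}\{\pi_k(\eps/\sqrt i)/16\}^i\le2i
\]
for each $i$ under consideration. Multiply by $(16/20)^i$ and sum over $i$. The terms of (E) with $k<K$ are at most $20^{-i}$, so (E) follows. Theorem~\ref{thm:main} is proved.\qed

\section{Concluding remarks}

We end with some consequences of the proofs, and with the limits of what has been shown.

\medskip{\it Compact subintervals.}
The interior step in Proposition~\ref{prop:level} needs no tail condition, and the derivation of continuity of $q$ in Lemma~\ref{lem:ident} is local. So $\rootn(Q-Q_n)$ has a continuous limit, in the uniform norm on every $[\eps,1-\eps]$, if and only if $\Qt$ is continuously differentiable on $(0,1)$. The convergence is then almost sure. Since $q$ may vanish, $\Ft$ may have atoms or an unbounded density.

\medskip{\it Credible sets.}
If $\Ft$ is not a point mass, the Gaussian norm $\|qW^0\|$ has a continuous distribution. Under (G) and (P), a ball around $Q_n$ whose radius is the posterior 95\% point of $\|Q-Q_n\|$ therefore covers $\Qt$ with probability tending to $0.95$. For $p=\infty$ this is a simultaneous band over all quantile levels.

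\medskip{\it Efron's bootstrap.}
The resampled quantile function has the law of $Q_n\circ T_n'$, where $T_n'$ is an independent copy of $T_n$. Lemma~\ref{lem:sigma} and Proposition~\ref{prop:level} show that this bootstrap is valid in probability under (G), and almost surely under (G) and (E). For $w=1$, condition (G) alone thus gives almost sure validity, for every $p$.

\medskip{\it Further problems.}
We have kept $a$ fixed, and have given no rates of convergence. The restriction on $w$ leaves out, for example, weights that vanish faster than every power, and for $p=\infty$ those that vanish more slowly than every power. The exact conditions in these cases are not settled here.

\section*{Appendix: various proofs}

{\it Proof of Lemma~\ref{lem:sigma}.}
We may assume $x\ge4$. Put $z=x\sqrt{nt}$, so that $16\le x^2\le z\le nt$. Bernstein's maximal inequality gives $\Pr\{\max_{i\le N}|S_i-i|>u\}\le2\exp(-cu^2/N)$ for $0\le u\le N$, and $\Gamma$ has an exponential tail. So, outside an event of probability at most $Ce^{-cx^2}$, each of
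\[
\Gamma,\qquad t|S_n-n|,\qquad t|S_{n+1}-n|,\qquad\max_{i\le3nt}|S_i-i|
\]
is at most $z/8$. Let $y\le t$. The arguments of $\nu$ in $\sigma_n^\pm(y)$ are then within $z/4$ of $ny$. Moreover $S_i\ge ny+z/4$ for $i=\lfloor ny+z\rfloor$, and $S_i<ny-z/4$ for $0\le i<ny-z$. Hence $|\sigma_n^\pm(y)-y|\le z/n$. The same bound holds for $S_{\lceil ny\rceil}/S_{n+1}$, which as a process has the law of $T_n(y)$. At the upper end use symmetry for $T_n$. For $\sigma_n^\pm$, subtract $S_n$ from the arguments of $\nu$ and use $S_i-S_n-(i-n)$, for $|i-n|\le3nt$, in place of $S_i-i$.

By the theorems of Donsker and Skorokhod, we may choose a copy of the $\xi_i$ for each $n$, all independent of $\gamma$, such that $(S_{\lfloor ns\rfloor}-ns)/\rootn$ tends almost surely to a Brownian motion $W(s)$, uniformly on $[0,2]$. Inverting the partial sums gives $\rootn\{\sigma_n^\pm(y)-y\}\to yW(1)-W(y)$ uniformly. The version of $T_n$ above has the negative of this bridge as its limit.\qed

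\medskip\noindent{\it Proof of Proposition~\ref{prop:power}.}
Here $\rho(t)\sim t^\beta$ as $t\to0$.

(i) Without \eqref{eq:log}, the integral in (P) is infinite at one of the ends. Assume \eqref{eq:log}. By dominated convergence the integral tends to zero if $\beta>0$, and to $\int\log\{1+(x_--x)_+\}\,\d F_0$ if $\beta=0$; here $x_-=\Qt(0+)$ may be $-\infty$. If $\beta<0$, then $\rho(1/n)\to\infty$, and \eqref{eq:incr} gives
\[
\rho(1/n)\{\Qt(1/n)-x_-\}\le C\sum_{r\ge0}2^{r\beta}b_{l+r}\to0 .\tag{A1}
\]
The integral then tends to zero if $F_0$ has no mass below $x_-$, and to infinity otherwise.

(ii) Shift the data so that $\Qt(\frac12)=0$. By \eqref{eq:incr},
\[
t_k^\beta|\Qt(t_k)|\le C\sum_{r<k}2^{-(k-r)\beta}b_r\to0 .\tag{A2}
\]
Thus $\pi_k(\eps)\ge2^k\Ft(-2\eps2^{k\beta})$ for large $k$, and (E) implies the moment condition. Conversely, $\pi_k(\delta)\le2^k\Ft(-c\delta2^{k\beta})$ for all $k$ and $\delta$. This gives
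\[
\sum_k\pi_k(\delta)\le C\delta^{-1/\beta}\,\E|X_1|^{1/\beta}.
\]
Since $\pi_k^i\le\pi_k$ and $\sum_ii^{1/(2\beta)}20^{-i}<\infty$, both forms of (E) follow.

(iii) Let $p<\infty$ and $\alpha\le\frac12$. If $\beta>0$, the sequence in (A2) is in $\ell^p$, and hence in $\ell^{1/\beta}$ because $1/\beta\ge p$. This is the moment condition in (ii). If $\beta\le0$, then \eqref{eq:delta} gives $\delta\le C2^{s/p}\sum_{r\ge0}2^{-r/p}b_{k+r}$. So
\[
\pi_k(\delta)\le C\delta^{-p}\Bigl(\sum_{r\ge0}2^{-r/p}b_{k+r}\Bigr)^p,
\]
which is summable in $k$.

Let $p=\infty$ and $\alpha<\frac12$, so that $\beta<0$. By \eqref{eq:delta}, $\pi_k(\eps/\sqrt i)>0$ requires $i\ge c\eps^22^{r|\beta|}/b_{k+r}^2$ for some $r\ge0$. The series in (E) is therefore at most $C\sum_k\sum_{r\ge0}\exp(-c\eps^22^{r|\beta|}/b_k^2)$. This is finite by (G), the $b_k$ being bounded.

For the remaining pairs take $q$ continuous and symmetric about $\frac12$. If $\alpha>\frac12$, so that $\beta>1/p$, let $q(y)=y^{-1-\beta}\{\log(1/y)\}^{-\beta}$ near zero. Then $b_k\asymp k^{-\beta}$ and (G) holds, but $|\Qt(y)|^{1/\beta}\asymp1/\{y\log(1/y)\}$ is not integrable. If $\alpha=\frac12$ and $p=\infty$, let $q(y)=1/\{y\log\log(1/y)\}$ near zero. Then $b_k\asymp1/\log k$ and (G) holds, but $\pi_k(\eps)=k^{-\eps+o(1)}$ is not summable for $\eps<1$.\qed

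\medskip\noindent{\it Proof of Proposition~\ref{prop:plain}.}
The equivalences follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:power}, with $\alpha=0$ and $\beta=1/p-\frac12$. As for the centring, $\widetilde F_n$ is \eqref{eq:rep} with $\xi_i=1$ and $\gamma=aF_0$. The corresponding $\sigma_n^\pm$ are within $(a+1)/n$ of the identity, and satisfy \eqref{eq:subg}. So Proposition~\ref{prop:level} with $V=0$ handles the truncation of $\widetilde F_n^{-1}$ to the data range.

Let $d_n(x)$ be the distance from $x$ to $[X_{1:n},X_{n:n}]$. The remaining part of $\widetilde F_n^{-1}$ has norm $\{a/(a+n)\}^{1/p}\|d_n\|_{L^p(F_0)}$. This is $o(n^{-1/2})$: for $p<2$ by the moment assumption, for $p=2$ by dominated convergence and $F_0(\mathcal S)=1$, and for $p>2$ by (A1), \eqref{eq:extreme} and $F_0(\mathcal S)=1$.\qed

\medskip\noindent{\it Proof of Proposition~\ref{prop:trace}.}
Condition (E) holds by Proposition~\ref{prop:power}, so almost all data sequences are regular. Use the versions of Lemma~\ref{lem:sigma}. By \eqref{eq:log} and \eqref{eq:campbell} with exponent one, $\sum\min(1,s|x|^p)$ over the atoms of $\gamma$ has finite mean. So $\int|x|^p\,\d\gamma<\infty$ almost surely. With $d_n$ as above, dominated convergence gives
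\[
n\|Q-\bar Q\|^p=\frac{n}{S_n+\Gamma}\int d_n^p\,\d\gamma\to\Lambda .
\]
For $p>2$, \eqref{eq:clipped} shows that $n^{1/p}\|\bar Q-Q_n\|\to0$ in probability, and the claim follows. For $p=2$, note that $Q-\bar Q$ vanishes except within $\Gamma/S_n$ of the two ends. By \eqref{eq:clipped} and the Cauchy--Schwarz inequality, the inner product of $\rootn(Q-\bar Q)$ and $\rootn(\bar Q-Q_n)$ tends to zero in probability. Their squared norms therefore add in the limit.\qed

\end{document}
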